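\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}

\title{Zeros of the i.i.d.\ Gaussian power series:\\
a short proof of the determinant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\UU}{\mathbb U}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Let $f(z)=\sum a_kz^k$ have independent standard complex Gaussian
coefficients. Peres and Vir\'ag proved that the zeros of $f$ are a
determinantal process with the Bergman kernel. We give a short,
self-contained proof. Schur's recursion turns the first $N$
coefficients of $f$ into a polynomial that is uniformly distributed
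among the monic polynomials of degree $N$ with all roots in the unit
disk. Its roots are determinantal because the Jacobian from roots to
coefficients is a Vandermonde determinant, and a telescoping sum shows
that they converge to the zeros of $f$. The proof uses no Kac--Rice
formula, permanents or random matrices.
\end{abstract}

\section{Introduction}

Let $a_0,a_1,\ldots$ be independent complex random variables with
density $\pi^{-1}e^{-|z|^2}$, and form the series
\begin{equation}\label{series}
f(z)=\sum_{k=0}^\infty a_kz^k .
\end{equation}
Almost surely, $f$ is analytic in the unit disk $\UU$ and no $a_k$
vanishes. \citet{PV} found that all correlations of the zeros of $f$
are determinants of the {\bf Bergman kernel}
$$
K(z,w)=\frac1{\pi(1-z\overline w)^2}.
$$
We prove their theorem using only the theorems of Rouch\'e and Hurwitz,
linear algebra, and basic integration theory.

Write $D_r(z)$ for the open disk with center $z$ and radius $r$. For
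distinct $z_1,\ldots,z_n\in\UU$, the {\bf joint intensity} of the zeros
is
\begin{equation}\label{intensity}
p(z_1,\ldots,z_n)=\lim_{\eps\to0}
\frac{\pr\bigl(f\text{ has a zero in each }D_\eps(z_j)\bigr)}
{(\pi\eps^2)^n}.
\end{equation}
To state the integrated version, list the zeros in $\UU$ of an analytic
function $g\not\equiv0$ as $\zeta_1,\zeta_2,\ldots$, with multiplicity,
and for a function $\varphi$ on $\UU^n$ put
$$
\Sigma_\varphi(g)=\sum_{i_1,\ldots,i_n\text{ distinct}}
\varphi(\zeta_{i_1},\ldots,\zeta_{i_n}).
$$
All integrals below are taken against Lebesgue measure.

\begin{theorem}[Peres and Vir\'ag]\label{main}
For all $n\ge1$ and all distinct $z_1,\ldots,z_n\in\UU$, the limit
\eqref{intensity} exists, and
\begin{equation}\label{det}
p(z_1,\ldots,z_n)=\det[K(z_i,z_j)]_{i,j=1}^n .
\end{equation}
Moreover, the zeros of $f$ are a.s.\ simple, and every Borel function
$\varphi\ge0$ on $\UU^n$ satisfies
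\begin{equation}\label{integrated}
\ev\,\Sigma_\varphi(f)=\int_{\UU^n}\varphi(z_1,\ldots,z_n)
\det[K(z_i,z_j)]\,dz_1\cdots dz_n .
\end{equation}
\end{theorem}

The law of the moduli, also due to \citet{PV}, comes out of the same
construction.

\begin{corollary}\label{moduli}
Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1]$. As a point
process on $[0,1)$, the moduli of the zeros of $f$ are distributed as
$\{U_k^{1/(2k)}\}_{k\ge1}$. In particular, for $r<1$ the number of zeros
in $D_r(0)$ is distributed as a sum of independent Bernoulli variables
with means $r^2,r^4,r^6,\ldots$
\end{corollary}

\subsection{Polynomials with all roots in the disk}

Let $\cS_m$ be the set of monic polynomials of degree $m$ whose roots
all lie in $\UU$; thus $\cS_0=\{1\}$. The $m$ lower coefficients
identify $\cS_m$ with a bounded open subset of $\CC^m$, so we can speak
of a {\bf uniform polynomial} in $\cS_m$. The {\bf reversal} of a monic
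polynomial $P(z)=\prod_{j=1}^m(z-\zeta_j)$ is
$$
P^*(z)=z^m\,\overline{P(1/\overline z)}
=\prod_{j=1}^m(1-\overline{\zeta_j}z).
$$
On the unit circle, $|P^*|=|P|$. If $P\in\cS_m$, then the
{\bf Blaschke product} $P/P^*$ is analytic in $\UU$, has modulus at most
$1$ there, and has the same zeros as $P$.

Theorem \ref{main} will be read off from the following approximation.

\begin{theorem}\label{approx}
There are random polynomials $P_1,P_2,\ldots$, with $P_N$ an explicit
function of $a_0,\ldots,a_{N-1}$, such that
\begin{description}
\item[(i)] $P_N$ is uniform in $\cS_N$;
\item[(ii)] almost surely, $\sqrt N\,P_N/P_N^*\to f$ uniformly on
compact subsets of $\UU$.
\end{description}
\end{theorem}

The reason is that the two sides of (ii) obey nearly the same recursion:
$$
f=a_0+z\widetilde f,\qquad
B=\frac{\gamma+z\widetilde B}{1+\overline\gamma z\widetilde B}.
$$
Here $\widetilde f$ is a copy of $f$ independent of $a_0$, while $B$ and
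$\widetilde B$ are the Blaschke products of uniform polynomials of
degrees $N$ and $N-1$, and $\gamma$ is independent of $\widetilde B$.
For large $N$, the variable $\sqrt N\gamma$ is nearly Gaussian and the
denominator is nearly $1$.

\medskip
\noindent{\bf Remarks on the literature.}
The proof of \citet{PV}, also presented in the book of \citet{HKPV},
starts from a Kac--Rice formula for the joint intensity of zeros of a
Gaussian analytic function. It evaluates that formula by means of
M\"obius invariance, the permanent formula for Gaussian moments,
Cauchy's determinant and Borchardt's identity. None of these is needed
here.

The plan of obtaining $f$ as a limit of rescaled Blaschke products is
due to \citet{Kr}, who proved Theorem \ref{approx}(ii) with convergence
in law, as well as a matrix-valued extension. His proof uses the
eigenvalue density of truncated unitary matrices, found by \citet{ZS},
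a central limit theorem for the entries of powers of a Haar unitary
matrix, and a tightness argument.

The closest works are \citet{KK} and \citet*{LLN}. The first computes
the law of the roots produced by the recursion of \citet{Schur} and
Szeg\H o when it is driven by the independent parameters of \citet{KN}.
Theorem \ref{approx}(i) is equivalent to its case $\beta=2$. The second
uses this recursion to extend Krishnapur's limit theorem to all
truncated circular $\beta$-ensembles, and its Remark 14 contains the
coupling \eqref{gamma}, with the Gaussians in the opposite order. That
paper quotes Theorem \ref{main}, but at $\beta=2$ the two papers
together also yield a proof of it. In that proof, convergence of the
Taylor coefficients is deduced from a martingale limit theorem of
\citet{CN} for the reversed polynomials, and tightness is established
separately. For related limit theorems see \citet{GNRW}, \citet{Li} and
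\citet{FGHZ}.

Thus the approximating polynomials are known. Our contribution is the
proof of convergence. The telescoping identity \eqref{telescope}
reduces it to dominated convergence for one series, with the $a_k$ held
fixed, so that no probabilistic limit theorem or tightness estimate is
required. The remaining steps are short enough to be proved in full,
without matrix models or the theory of orthogonal polynomials.

\section{Uniform polynomials}

We need two facts about the uniform law on $\cS_m$. Each is a change of
variables.

\medskip
\noindent{\bf The roots.}
The functions $e_k(z)=\sqrt{k/\pi}\,z^{k-1}$, $k\ge1$, are orthonormal
in $L^2(\UU)$, and
\begin{equation}\label{kernel}
K_N(z,w):=\sum_{k=1}^N e_k(z)\overline{e_k(w)}\ \longrightarrow\ K(z,w)
\end{equation}
uniformly on compact subsets of $\UU^2$. The next computation is
standard.

\begin{lemma}\label{roots}
If $P$ is uniform in $\cS_N$, then for every $n\ge1$ and every bounded
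Borel function $\varphi$ on $\UU^n$,
$$
\ev\,\Sigma_\varphi(P)=\int_{\UU^n}\varphi(z_1,\ldots,z_n)
\det[K_N(z_i,z_j)]\,dz_1\cdots dz_n .
$$
\end{lemma}

\begin{proof}
The map from the roots $\zeta_1,\ldots,\zeta_N$ to the coefficients has
complex Jacobian $\pm\Delta$, where
$\Delta=\det[\zeta_j^{k-1}]=\prod_{i<j}(\zeta_j-\zeta_i)$. Indeed,
evaluation at $\zeta_1,\ldots,\zeta_N$ is a linear map of determinant
$\Delta$ on polynomials of degree less than $N$, and it sends the
derivatives $\partial P/\partial\zeta_j=-\prod_{i\ne j}(z-\zeta_i)$ to
the columns of a diagonal matrix of determinant $\pm\Delta^2$. So the
roots, in uniformly random order, have density proportional to
$|\Delta|^2$ on $\UU^N$.

For $I\subset\{1,\ldots,N\}$ of size $\ell$, let
$V_I(z_1,\ldots,z_\ell)=\det[e_k(z_j)]_{j\le\ell,\,k\in I}$. Expanding
the determinants shows that these functions are orthogonal in
$L^2(\UU^\ell)$, with squared norm $\ell!$. The density of the roots is
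therefore
\begin{equation}\label{density}
\frac1{N!}\,\bigl|V_{\{1,\ldots,N\}}(z_1,\ldots,z_N)\bigr|^2 .
\end{equation}
If $n>N$, both sides of the lemma vanish. Otherwise
$\ev\,\Sigma_\varphi(P)$ is the integral of $\varphi$ against
$N!/(N-n)!$ times the density of the first $n$ roots. By Laplace
expansion along the first $n$ rows, this function equals
\begin{multline*}
\frac1{(N-n)!}\int_{\UU^{N-n}}\Bigl|\sum_{|I|=n}\pm V_I(z_1,\ldots,z_n)
V_{I^c}(z_{n+1},\ldots,z_N)\Bigr|^2dz_{n+1}\cdots dz_N\\
=\sum_{|I|=n}|V_I(z_1,\ldots,z_n)|^2 ,
\end{multline*}
which is $\det[K_N(z_i,z_j)]$ by the Cauchy--Binet formula.
\end{proof}

\noindent{\bf Raising the degree.}
For $m\ge1$, let $\mu_m$ be the probability measure on $\UU$ with
density $\frac m\pi(1-|\gamma|^2)^{m-1}$. Equivalently, $\mu_m$ is
rotation invariant and $\mu_m(|\gamma|^2>t)=(1-t)^m$ for $0\le t\le1$.

\begin{lemma}\label{step}
Let $Q$ be uniform in $\cS_{m-1}$, and let $\gamma$ be independent of
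$Q$ with law $\mu_m$. Then $P=zQ+\gamma Q^*$ is uniform in $\cS_m$.
\end{lemma}

\begin{proof}
First fix $\gamma\in\UU$ and let $Q$ range over all monic polynomials of
degree $m-1$. If $zQ=z^m+\sum_{j=1}^{m-1}q_jz^j$, then
$$
P=z^m+\sum_{j=1}^{m-1}(q_j+\gamma\,\overline{q_{m-j}})z^j+\gamma .
$$
The real-linear map $L$ on $\CC^{m-1}$ given by
$(Lq)_j=\gamma\,\overline{q_{m-j}}$ satisfies $L^2q=|\gamma|^2q$ and
$L(iq)=-iLq$. For $\gamma\ne0$ it is thus diagonalizable with
eigenvalues $\pm|\gamma|$, and multiplication by $i$ exchanges the two
eigenspaces. Hence $q\mapsto q+Lq$ has real determinant
$(1-|\gamma|^2)^{m-1}$, as it also does for $\gamma=0$. In particular,
$Q\mapsto P$ is a bijection onto the monic polynomials of degree $m$
with constant term $\gamma$.

Next, $P\in\cS_m$ if and only if $Q\in\cS_{m-1}$. To see this, recall
that $|Q^*|=|zQ|$ on the unit circle. If $Q$ has a root on the circle,
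then so does $P$. If not, then $|\gamma Q^*|<|zQ|$ there, and by
Rouch\'e's theorem $P$ and $zQ$ have equally many roots in $\UU$.

Every element of $\cS_m$ has its constant term in $\UU$. So for random
$\gamma$ and $Q$ as in the statement, $P$ lies in $\cS_m$, and its
density at every point of $\cS_m$ is
$$
\frac m\pi(1-|\gamma|^2)^{m-1}\cdot
\frac{1}{(1-|\gamma|^2)^{m-1}\operatorname{vol}(\cS_{m-1})},
$$
where $\operatorname{vol}(\cS_0)=1$. This is constant.
\end{proof}

\section{Approximating $f$ by Blaschke products}

We now build $P_N$ from the coefficients of $f$. Given $N$, set
\begin{equation}\label{gamma}
\gamma_k=\frac{a_k}{|a_k|}\sqrt{1-e^{-|a_k|^2/(N-k)}},
\qquad 0\le k<N,
\end{equation}
and define monic polynomials $Q_k$ of degree $N-k$ by
\begin{equation}\label{recursion}
Q_N=1,\qquad Q_k=zQ_{k+1}+\gamma_kQ_{k+1}^*\quad(k=N-1,\ldots,0).
\end{equation}
Put $P_N=Q_0$ and $B_k=Q_k/Q_k^*$. Note that $\gamma_k$, $Q_k$ and $B_k$
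all depend on $N$.

\begin{proof}[Proof of Theorem \ref{approx}]
{\bf (i)} The $\gamma_k$ are independent and rotation invariant. Since
$|a_k|^2$ is exponential with mean $1$, we have
$\pr(|\gamma_k|^2>t)=(1-t)^{N-k}$, so $\gamma_k$ has law $\mu_{N-k}$. By
Lemma \ref{step} and downward induction, $Q_k$ is uniform in
$\cS_{N-k}$. In particular, $|B_k|\le1$ in $\UU$.

\smallskip\noindent
{\bf (ii)} Reversing \eqref{recursion} gives
$Q_k^*=Q_{k+1}^*+\overline{\gamma_k}zQ_{k+1}$. Hence
$B_k=(\gamma_k+zB_{k+1})/(1+\overline{\gamma_k}zB_{k+1})$, that is,
$$
B_k-zB_{k+1}=\gamma_k-\overline{\gamma_k}\,zB_kB_{k+1}.
$$
Multiply by $z^{k-j}$ and sum over $j\le k<N$. The left side telescopes,
and since $B_N=1$,
\begin{equation}\label{telescope}
\sqrt N\,B_j=\sqrt N\,z^{N-j}+\sum_{k=j}^{N-1}
\sqrt N\bigl(\gamma_k-\overline{\gamma_k}\,zB_kB_{k+1}\bigr)z^{k-j}.
\end{equation}

Fix a realization in which all $a_k$ are nonzero and \eqref{series}
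converges in $\UU$, and fix $0<r<1$. From \eqref{gamma} and the
inequalities $1-e^{-x}\le x$ and $N\le(k+1)(N-k)$, we get
$$
\sqrt N\,|\gamma_k|\le\sqrt{k+1}\,|a_k|\quad(k<N),
\qquad\text{and}\qquad
\lim_{N\to\infty}\sqrt N\,\gamma_k=a_k .
$$
So on $|z|\le r$, the $k$th term of the sum in \eqref{telescope} has
modulus at most $2\sqrt{k+1}\,|a_k|\,r^{k-j}$. This bound is summable in
$k$ and does not involve $N$. Also $\sqrt N\,r^{N-j}\to0$. Thus for each
fixed $j$ the right side of \eqref{telescope} stays bounded as
$N\to\infty$, and so $B_j\to0$ uniformly on $|z|\le r$.

Now take $j=0$ in \eqref{telescope}. By what we have just shown, the
$k$th term tends to $a_kz^k$ uniformly on $|z|\le r$. Dominated
convergence gives $\sqrt N\,B_0\to f$ uniformly on $|z|\le r$.
\end{proof}

\section{The determinant formula}

It remains to let $N\to\infty$ in Lemma \ref{roots}.

\begin{proof}[Proof of Theorem \ref{main}]
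Let $\varphi$ be continuous and supported in $D_r(0)^n$, where $r<1$.
Almost surely we can choose $s\in(r,1)$ so that $f$ has no zero of
modulus $s$. By Theorem \ref{approx}(ii) and Hurwitz's theorem, for
large $N$ the functions $P_N$ and $f$ have equally many zeros in
$D_s(0)$, and those of $P_N$ can be labeled so as to converge to those
of $f$. Therefore
\begin{equation}\label{hurwitz}
\Sigma_\varphi(P_N)\to\Sigma_\varphi(f)\quad\text{a.s.}
\end{equation}
Let $M_N$ be the number of roots of $P_N$ in $D_r(0)$. By Theorem
\ref{approx}(i) and Lemma \ref{roots}, for each $\ell\ge1$,
$$
\ev\bigl[M_N(M_N-1)\cdots(M_N-\ell+1)\bigr]
=\int_{D_r(0)^\ell}\det[K_N(z_i,z_j)]\,dz_1\cdots dz_\ell ,
$$
which is bounded in $N$ by \eqref{kernel}. So each moment of $M_N$ is
bounded in $N$. As $|\Sigma_\varphi(P_N)|\le\|\varphi\|_\infty M_N^n$,
the variables $\Sigma_\varphi(P_N)$ are bounded in $L^2$, and we may
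take expectations in \eqref{hurwitz}. Lemma \ref{roots} and
\eqref{kernel} now give \eqref{integrated} for continuous $\varphi$ of
compact support. Both sides of \eqref{integrated} are then integrals of
$\varphi$ against the same locally finite measure, so the identity holds
for all Borel $\varphi\ge0$. Taking $n=2$ and $\varphi$ the indicator of
the diagonal shows that a.s.\ $f$ has no multiple zeros.

We pass to \eqref{det} by a counting inequality, as in \citet{PV}. Take
$\eps$ so small that the disks $D_j=D_\eps(z_j)$ have disjoint closures
in $\UU$. Let $X_j$ be the number of zeros of $f$ in $D_j$, and let
$Y=X_1\cdots X_n$. The probability in \eqref{intensity} is $\pr(Y\ge1)$,
and
$$
0\le Y-\one_{\{Y\ge1\}}\le Y\sum_{j=1}^n(X_j-1).
$$
Indeed, all three expressions vanish when $Y\le1$, and the sum is at
least $1$ when $Y\ge2$. Applying \eqref{integrated} to the indicator of
$D_1\times\cdots\times D_n\times D_j$ gives
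$\ev[Y(X_j-1)]=O(\eps^{2n+2})$. Applying it to the indicator of
$D_1\times\cdots\times D_n$ evaluates $\ev Y$, and we obtain
$$
\pr(Y\ge1)=\int_{D_1\times\cdots\times D_n}
\det[K(w_i,w_j)]\,dw_1\cdots dw_n+O(\eps^{2n+2}).
$$
Divide by $(\pi\eps^2)^n$ and let $\eps\to0$. Since $K$ is continuous,
\eqref{det} follows.
\end{proof}

\section{The moduli of the zeros}

Like \citet{PV}, we use the angular integration of \citet{Ko}.

\begin{proof}[Proof of Corollary \ref{moduli}]
Write $z_j=r_je^{i\theta_j}$ in \eqref{density} and expand the
determinant. Its $N!$ monomials are orthogonal as functions of the
angles, so the moduli of the roots of $P_N$, in random order, have
density
$$
\frac1{N!}\sum_\sigma\prod_{j=1}^N2\sigma(j)\,r_j^{2\sigma(j)-1}
$$
on $[0,1]^N$, where $\sigma$ runs over the permutations of
$\{1,\ldots,N\}$. As $U_k^{1/(2k)}$ has density $2kr^{2k-1}$, this is
also the density of $U_1^{1/2},\ldots,U_N^{1/(2N)}$ in random order.

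Let $\psi\ge0$ be continuous with compact support in $[0,1)$. By
\eqref{hurwitz} with $\varphi(z)=\psi(|z|)$, the sums
$\sum_{f(z)=0}\psi(|z|)$ and $\sum_{k\ge1}\psi(U_k^{1/(2k)})$ have the
same law. So the two point processes have the same Laplace functional,
and hence the same distribution. The last assertion follows from
$\pr(U_k^{1/(2k)}<r)=r^{2k}$.
\end{proof}

\end{document}
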